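\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Lattice points and seven powers of linear forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A degree function $\phi$ determines a monomial ideal $I_\phi$ and an ideal
$J_\phi$ generated by powers of linear forms. Using linear systems on a blow up
of $\mathbb{P}^2$, Schenck proved that in three variables the two ideals have the
same Hilbert series whenever $\phi$ is linear or almost linear. We give a short
proof of this theorem, under the same hypothesis on the characteristic. Taylor's
formula shows that the monomials outside $I_\phi$ span the quotient by $J_\phi$,
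and a count of lattice points in triangles and squares shows that they are
independent. One computation covers the linear and almost linear cases together.
\end{abstract}
\maketitle

\section{Introduction}
Let $\K$ be a field, let $R=\K[x,y,z]$, and let
$(\phi(1),\phi(2),\phi(3))=(a,b,c)$ be a triple of positive integers. The ideals
to be compared are
\begin{align*}
I_\phi&=\langle x^a,\ y^a,\ z^a,\ (xy)^b,\ (xz)^b,\ (yz)^b,\ (xyz)^c\rangle,\\
J_\phi&=\langle x^a,\ y^a,\ z^a,\ (x+y)^{2b},\ (x+z)^{2b},\ (y+z)^{2b},\
(x+y+z)^{3c}\rangle.
\end{align*}
The degree function $\phi$ is {\em linear} if $a-b$ and $b-c$ both equal some
positive integer $k$, and {\em almost linear} if both lie in $\{k,k+1\}$. Thus
$\phi$ is linear or almost linear exactly when
\begin{equation}\label{eq:hyp}
a>b>c\ge 1\qquad\mbox{and}\qquad |a-2b+c|\le 1.
\end{equation}
Write $P(-,t)$ for the Hilbert series. Our purpose is to give an elementary proof
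of the main theorem of \cite{s}:

\begin{thm}[Schenck]\label{main}
Suppose that $\phi$ is linear or almost linear, and that the characteristic of
$\K$ is zero or exceeds $a+b+c-2$. Then $P(R/I_\phi,t)=P(R/J_\phi,t)$.
\end{thm}

The proof in \cite{s} uses the duality of Emsalem and Iarrobino \cite{ei} to pass
to a blow up of $\mathbb{P}^2$ at seven points. It classifies the negative curves,
finds Zariski decompositions case by case, and concludes with Harbourne's
vanishing theorem \cite{h} and Riemann-Roch. Postnikov and Shapiro, who posed the
problem, settled the linear case in any number of variables in \cite{ps}. They
show that the monomials outside $I_\phi$ span $R/J_\phi$, and then compare both
dimensions with the number of spanning trees of a graph. Variants of their ideals
in which some exponents are changed by one have since been studied with matroids
and graphs \cite{hrx}, \cite{l}, \cite{hu}.

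We keep the first step of Postnikov and Shapiro, which is reproved in a few lines
in Section 2. What remains is a lower bound for the single number
$\dim_\K R/J_\phi$. In Section 3 we recall that such a bound comes from any finite
set on which the seven linear forms take few values. This principle is well known,
both from box splines (de Boor and Ron \cite{br}) and as the method of orbit
harmonics (see Garsia and Procesi \cite{gp}). Holtz and Ron \cite{hr} apply it to
lattice points of zonotopes. Closest to our use is the work of Reineke, Rhoades
and Tewari \cite{rrt}, who apply it to the graph ideals of \cite{ps}, taking the
dimension of the quotient as known.

Our contribution is in Section 4, where we write down a suitable set for every
$\phi$ satisfying \eqref{eq:hyp} and count it directly. The set lies in $3c$
parallel planes, and these fall into $c$ triples which all contribute the same
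amount. None of the results cited above is assumed. The hypotheses of
Theorem~\ref{main} are in force throughout, and we put
\[
N=a+b+c-2,\qquad d=a-b,\qquad e=a-c.
\]

\section{Linear Forms and Standard Monomials}
Call a monomial {\em standard} if it is not in $I_\phi$. Since $a>b>c$, this means
that after a permutation of the variables it has the form $x^uy^vz^w$ with $u<a$,
$v<b$, $w<c$. In particular, standard monomials have degree less than $N$.

There are $a^3-e^3$ monomials with every exponent less than $a$ and some exponent
less than $c$. The nonstandard ones among them have two exponents in $[b,a-1]$ and
the third in $[0,c-1]$. Hence
\begin{equation}\label{eq:dimI}
\dim_\K R/I_\phi=a^3-e^3-3cd^2=c\,(a^2+ae+e^2-3d^2).
\end{equation}

\begin{lemma}\label{taylor}
Let $g\in\K[x_1,\ldots,x_r]$ be nonzero of degree at most $N$, and let
$D=\partial/\partial x_1+\cdots+\partial/\partial x_r$. If $D^{rm}g=0$, then
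$(x_1\cdots x_r)^m$ does not divide $g$.
\end{lemma}
\begin{proof}
Since $N!\ne0$ in $\K$, Taylor's formula gives
\[
g(x_1+t,\ldots,x_r+t)=\sum_{i=0}^N \frac{t^i}{i!}\,D^ig .
\]
This polynomial is nonzero and has degree less than $rm$ in $t$, so it is not
divisible by $(x_1+t)^m\cdots(x_r+t)^m$.
\end{proof}

The next statement is a special case of \cite[Theorem 5.2]{ps}, and
Lemma~\ref{taylor} is a dual form of the case of \cite[Lemma 5.1]{ps} that it
requires.

\begin{prop}\label{span}
The standard monomials span $R/J_\phi$.
\end{prop}
\begin{proof}
It is enough to prove this in each degree $j\le N$. Indeed, no standard monomial
has degree $N$, so it will follow that $R/J_\phi$ vanishes in degree $N$, and
hence in all higher degrees.

For $j\le N$ the pairing $(g,f)\mapsto g(\partial_x,\partial_y,\partial_z)f$ on
$R_j$ is nondegenerate, with the monomials as an orthogonal basis. If spanning
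fails in degree $j$, then some nonzero $f\in R_j$ is orthogonal to $(J_\phi)_j$
and involves no standard monomial. Each of the seven generators $g$ of $J_\phi$
satisfies $g(\partial)f=0$: either $\deg g>j$, or $g(\partial)f$ is orthogonal to
all of $R_{j-\deg g}$.

We apply Lemma~\ref{taylor} three times. First, $(xyz)^c$ does not divide $f$, so
after permuting the variables, the coefficient $f_1(x,y)$ of $z^w$ in $f$ is
nonzero for some $w<c$. Next, $(\partial_x+\partial_y)^{2b}f_1=0$, so $(xy)^b$
does not divide $f_1$. After possibly exchanging $x$ and $y$, the coefficient
$f_2(x)$ of $y^v$ in $f_1$ is nonzero for some $v<b$. Finally
$\partial_x^af_2=0$, so $f_2$ involves $x^u$ for some $u<a$. Thus $f$ involves the
standard monomial $x^uy^vz^w$, a contradiction.
\end{proof}

\section{Finite sets of points and the problem}
By Proposition~\ref{span}, the theorem will follow once we know that
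$\dim_\K R/J_\phi$ is at least the number \eqref{eq:dimI}. Here is the principle
mentioned in the introduction.

\begin{lemma}\label{points}
Let $Z\subseteq\K^3$ be a finite set on which each of $x,y,z$ takes at most $a$
values, each of $x+y,\ x+z,\ y+z$ takes at most $2b$ values, and $x+y+z$ takes at
most $3c$ values. Then $\dim_\K R/J_\phi\ge|Z|$.
\end{lemma}
\begin{proof}
Let $L_i^{m_i}$ be the seven generators of $J_\phi$. On $Z$, the linear form $L_i$
satisfies a monic equation of degree $m_i$, so $L_i^{m_i}$ agrees there with a
polynomial of smaller degree. Choose a set $B$ of forms giving a basis of
$R/J_\phi$. A form of degree $j$ is a linear combination of $B$ plus a sum
$\sum h_iL_i^{m_i}$ with $h_i\in R_{j-m_i}$, and that sum agrees on $Z$ with a
polynomial of degree less than $j$. By induction on the degree, every polynomial
agrees on $Z$ with a linear combination of $B$. Every function $Z\to\K$ is given
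by a polynomial, so $|B|\ge|Z|$.
\end{proof}

\begin{example}
The degree function $(a,b,c)=(4,2,1)$ is almost linear, and
$\dim_\K R/I_\phi=25$. Let $Z$ consist of all permutations of the following
triples:
\[
\begin{array}{clc}
\mbox{sum}&\mbox{triples}&\mbox{number of points}\\
4&(0,2,2),\ (1,1,2)&6\\
5&(0,2,3),\ (1,1,3),\ (1,2,2)&12\\
6&(1,2,3),\ (2,2,2)&7
\end{array}
\]
The coordinates lie in $\{0,1,2,3\}$ and the sums of two coordinates lie in
$\{2,3,4,5\}$. So $\dim_\K R/J_\phi\ge25$, as required.
\end{example}

\section{Lattice points and almost linear degree functions}
For an integer $\sigma$, let $Z_\sigma$ be the set of
$(u,v,w)\in\mathbb{Z}^3$ with $u+v+w=\sigma$ and
\begin{equation}\label{eq:Z}
0\le u,\ v,\ w\le a-1,\qquad a-b\le u+v,\ u+w,\ v+w\le a+b-1.
\end{equation}
The two ranges contain $a$ and $2b$ integers respectively, so Lemma~\ref{points}
allows us to use any $3c$ of these sets. Put
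\[
\alpha=2a-b-1,\qquad\beta=a+b-1.
\]
Substituting $u+v=\sigma-w$, and likewise for the other pairs, turns \eqref{eq:Z}
into
\begin{equation}\label{eq:slice}
\max\{0,\sigma-\beta\}\ \le\ u,\ v,\ w\ \le\ a-1+\min\{0,\sigma-\alpha\}.
\end{equation}
The description of $Z_\sigma$ therefore changes at $\sigma=\alpha$ and at
$\sigma=\beta$. We take one value of $\sigma$ from each of the three resulting
intervals.

\begin{lemma}\label{three}
If $s$ is an integer with $s-c\le\alpha\le s\le\beta\le s+c$, then
\[
|Z_{s-c}|+|Z_s|+|Z_{s+c}|\ \ge\ a^2+ae+e^2-3d^2.
\]
\end{lemma}
\begin{proof}
For $m\ge0$ let $T(m)=m(m+1)/2$. This is the number of pairs of non-negative
integers with sum less than $m$, and also the number of non-negative triples with
sum $m-1$. Put
\[
p=s-a+1,\qquad q=2a-2-s.
\]
Then $p+q=a-1$, and $\alpha\le s\le\beta$ gives $p\ge d$ and $q\ge d-1\ge0$.

For $\sigma=s-c$, condition \eqref{eq:slice} reads $0\le u,v,w\le\sigma-d$. So
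$Z_{s-c}$ consists of the non-negative triples with sum $s-c=p+e-1$ in which every
pair has sum at least $d$. Each of the three pairs excludes at most $T(d)$
triples, and
\[
|Z_{s-c}|\ge T(p+e)-3T(d).
\]

For $\sigma=s$, condition \eqref{eq:slice} reads $0\le u,v,w\le a-1$. There are
$a^2$ choices of $(u,v)$. The coordinate $w=s-u-v$ is too large when $u+v<p$, and
is negative when $(a-1-u)+(a-1-v)<q$. Hence
\[
|Z_s|\ge a^2-T(p)-T(q).
\]

For $\sigma=s+c$, condition \eqref{eq:slice} says that every coordinate is at most
$a-1$ and every pair has sum at most $\beta$. Subtracting each coordinate from
$a-1$ identifies $Z_{s+c}$ with the non-negative triples with sum
$3a-3-\sigma=q+e-1$ in which every pair has sum at least $2a-2-\beta=d-1$. As in
the first count,
\[
|Z_{s+c}|\ge T(q+e)-3T(d-1).
\]

Since $T(m+e)-T(m)=me+T(e)$ and $T(d)+T(d-1)=d^2$, the three bounds add up to
\[
a^2+(p+q)e+e(e+1)-3d^2=a^2+ae+e^2-3d^2.\qedhere
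\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Lemma~\ref{three} applies to every integer $s$ with
\[
\max\{\alpha,\beta-c\}\le s\le\min\{\beta,\alpha+c\}.
\]
By \eqref{eq:hyp}, the number of such integers is
\[
c+1-|\beta-\alpha-c|=c+1-|a-2b+c|\ge c.
\]
Choose $c$ consecutive ones. As $s$ runs through them, $s-c$, $s$ and $s+c$ run
through $3c$ distinct integers $\sigma$. Let $Z$ be the union of the corresponding
sets $Z_\sigma$. Its points have coordinates in $[0,a-1]$ and $a\le N$, so they
remain distinct in $\K^3$. Lemma~\ref{points}, Lemma~\ref{three} and
\eqref{eq:dimI} now give
\[
\dim_\K R/J_\phi\ \ge\ |Z|\ \ge\ c\,(a^2+ae+e^2-3d^2)\ =\ \dim_\K R/I_\phi .
\]
The standard monomials are a basis of $R/I_\phi$, and they span $R/J_\phi$ by
Proposition~\ref{span}. The inequality forces them to be a basis of $R/J_\phi$ as
well. Counting this common basis degree by degree proves the theorem.
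\end{proof}

We also recover the formulas of \cite[Corollaries 4.5 and 5.3]{s}.

\begin{corollary}
Under the hypotheses of Theorem~\ref{main}, the standard monomials are a basis of
$R/J_\phi$, and
\[
P(R/J_\phi,t)=
\frac{1-3t^a-3t^{2b}-t^{3c}+6t^{a+b}+3t^{2b+c}+3t^{a+2c}-6t^{a+b+c}}{(1-t)^3}.
\]
\end{corollary}
\begin{proof}
The first assertion was just proved. Repeating the count \eqref{eq:dimI}, with a
monomial of degree $j$ given weight $t^j$, yields
\[
(1-t)^3P(R/I_\phi,t)=(1-t^a)^3-(t^c-t^a)^3-3(1-t^c)(t^b-t^a)^2,
\]
which expands to the stated numerator.
\end{proof}

\section{Examples}
\begin{example}
Take $(a,b,c)=(8,5,3)$, the almost linear degree function of
\cite[Example 6.2]{s}. Here $\alpha=10$ and $\beta=12$. The set $Z$ consists of
the integer triples with coordinates in $[0,7]$, sums of pairs in $[3,12]$, and
total in $[7,15]$:
\[
\begin{array}{c|ccc}
s&|Z_{s-3}|&|Z_s|&|Z_{s+3}|\\ \hline
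10&18&48&36\\
11&27&48&27\\
12&37&46&19
\end{array}
\]
Every row adds up to $102$, and $|Z|=306=8^3-5^3-3\cdot3\cdot3^2$.
\end{example}

\begin{example}
Let $\phi$ be linear, with $(a,b,c)=(l+2k,\,l+k,\,l)$. Then Lemma~\ref{three}
applies to $c+1$ values of $s$. Omit the smallest, and subtract each coordinate
from $a-1$. The set $Z$ becomes the set of integer triples with coordinates in
$[0,\,l+2k-1]$, sums of pairs in $[k-1,\,2l+3k-2]$, and total in
$[3k-2,\,3l+3k-3]$. These are the break divisors, with the coordinate at vertex
$0$ suppressed, of the graph on $\{0,1,2,3\}$ which has $l$ edges from $0$ to each
other vertex and $k$ edges between any two other vertices. So in the linear case
we recover the set of points used in \cite{rrt}.
\end{example}

\end{document}
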